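\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PA}{{\bf PAlg}}
\newcommand{\SP}{{\bf sPre}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Proof}{\noindent{\bf Proof}: }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\title{Prealgebras vs simplicial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homotopy theories of simplicial rings, Lie algebras, groups and $C^\infty$-rings are presented by model structures on ordinary set-valued functors on their Lawvere theories.
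\end{abstract}

\maketitle

\section*{Introduction}

Lawvere described an algebra over a theory $T$ as a functor $T\to{\bf Set}$ which preserves finite products \cite{La}. Quillen founded homotopical algebra on simplicial algebras \cite{Q}. By a theorem of Badzioch \cite{Ba}, these can be replaced by functors from $T$ to simplicial sets which preserve products up to homotopy. We call such functors {\it Segal algebras}.

Joyal and Tierney discovered that the simplicial direction of a complete Segal space is redundant: its first row, a presheaf of sets, determines its homotopy type \cite{JT}. Similar theorems are known for $\Theta_n$-spaces \cite{Ar}, dendroidal spaces \cite{CM} and dagger Segal spaces \cite{Ak}, and Cisinski has given a general framework \cite{Ci}. In each case the indexing category was designed for higher category theory, and its presheaves contain an interval.

We prove that the same phenomenon occurs in ordinary algebra. Call a functor $X:T\to{\bf Set}$ a {\it prealgebra} if $X(0)$ is a point. Nothing is required of the maps $X(n)\to X(1)^n$ for $n\geq2$. Our main result is a Quillen equivalence
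$$p^*:\PA\leftrightarrow O/\SP:i^*$$
between a model structure on prealgebras, whose cofibrations are the monomorphisms, and the model structure for Segal algebras. The functor $i^*$ takes the first row. The result holds for the following theories:
\begin{itemize}
\item every theory of abelian groups equipped with polynomial operations;
\item the theory of groups;
\item the theory of $C^\infty$-rings.
\end{itemize}
The first class contains every variety of linear algebras over a commutative ring (commutative, associative, Lie, Jordan, Poisson, and so on). It also contains restricted Lie algebras, $\lambda$-rings and $\delta$-rings. For these theories, dropping the product condition from Lawvere's definition already produces all of Quillen's homotopy theory. For example, derived affine schemes are modelled by set-valued functors on the category of affine spaces.

The difficulty is that a prealgebra has at most one global element, so there is no interval. We build a cylinder out of locally constant functions on the Cantor set instead. It works because a polynomial functor sees only finitely many points of the Cantor set at a time. This is the principle behind the covers of Weiss \cite{We}, applied to the polynomial functors of Eilenberg and Mac Lane \cite{EM}. Its additive prototype is Pirashvili's vanishing lemma \cite{Pi}.

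The result falls short of a classification. We give a necessary and sufficient homotopical criterion for an arbitrary theory with a constant, but only sufficient conditions in terms of operations and equations. We also do not describe the fibrant prealgebras by a list of horns.

\medskip

There are five sections, followed by an addendum, an appendix and an epilogue. Section 1 recalls Segal algebras. Section 2 gives the criterion for the first row functor to be a Quillen equivalence. Section 3 constructs the cylinder and reduces the criterion to a descent property. We prove this property for polynomial theories in Section 4, and for groups and $C^\infty$-rings in Section 5. The addendum shows that the theorem fails for abelian groups with one arbitrary unary operation.

\section{The model structure for Segal algebras}

This section fixes notation and collects known results.

\medskip

Let $T$ be a finitary one-sorted algebraic theory with at least one constant. An {\it algebra} is a $T$-algebra in sets. Let $\FF$ be the category of free algebras $F_n$ on $n\geq0$ generators, so that the Lawvere theory is $\FF^o$. A {\it presheaf} is a contravariant functor $\FF\to{\bf Set}$. The {\it nerve} of an algebra $A$ is the presheaf $NA={\rm Hom}(-,A)$; thus $NA(F_n)=A^n$. We put $O=NF_0$.

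The algebra $F_0$ is initial and non-empty. Hence the map $F_0\to F$ has a retraction for every $F\in\FF$. In particular $O\to NF$ is monic, and we regard $F_0$ as a subalgebra of $F$.

Let $\SP$ be the category of simplicial presheaves on $\FF$. We regard a presheaf as a discrete simplicial presheaf. The {\it injective} model structure on $\SP$ has the monomorphisms as cofibrations and the objectwise weak homotopy equivalences as weak equivalences. The {\it Segal maps} are the maps
$$NF_1\sqcup\dots\sqcup NF_1\to NF_n\qquad(n\geq0)$$
given by the $n$ generators. For $n=0$ this is the map $\emptyset\to O$.

\begin{definition}
A {\it Segal algebra} is an injectively fibrant simplicial presheaf $Z$ such that $Z(F_n)\to Z(F_1)^n$ is a weak homotopy equivalence for every $n\geq0$.
\end{definition}

\begin{theorem}[Badzioch \cite{Ba}; see also {\cite[5.5.9]{HTT}}]\label{badzioch}
The left Bousfield localisation of the injective model structure at the Segal maps is left proper, combinatorial and simplicial. Its fibrant objects are the Segal algebras. It is connected to Quillen's model category of simplicial algebras by a chain of Quillen equivalences.
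\end{theorem}

Badzioch uses the projective structure, which is Quillen equivalent to the injective one by the identity functor. From now on $\SP$ carries the localised structure, and we call its weak equivalences {\it algebraic equivalences}. The map $\emptyset\to O$ is an algebraic equivalence between cofibrant objects. Hence the forgetful functor $O/\SP\to\SP$ is a right Quillen equivalence.

\medskip

We compute homotopy colimits in the language of $\infty$-categories. Let $\cP$ be the $\infty$-category of presheaves of spaces on $\FF$. Let $\cA\subset\cP$ be the full subcategory of those which take finite coproducts to products, and let $L:\cP\to\cA$ be the left adjoint of the inclusion. We use the following facts from \cite[5.5.8, 5.5.9]{HTT}.
\begin{itemize}
\item $\cA$ is the $\infty$-category of simplicial algebras, and a map is an algebraic equivalence iff $L$ inverts it.
\item $\cA$ is closed under sifted colimits in $\cP$, and it is freely generated by $\FF$ under sifted colimits.
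\end{itemize}
An algebra $A$ defines an object $A=L(NA)$ of $\cA$, and this inclusion preserves filtered colimits.

Let $\el(X)$ be the category of elements $x:NF\to X$ of a presheaf $X$.

\begin{lemma}\label{hocolim}
The following hold in $\cP$.
\begin{itemize}
\item[(a)] Pushouts of presheaves along monomorphisms, and filtered colimits of presheaves, are colimits.
\item[(b)] A presheaf $X$ is the colimit of the objects $NF$ over $\el(X)$. More generally, a map of presheaves $Y\to X$ is the colimit of its base changes $Y\times_XNF\to NF$.
\item[(c)] A simplicial presheaf $Z$ is the colimit of its rows $Z_m$.
\end{itemize}
\end{lemma}

\Proof Parts (a) and (c) are standard facts about simplicial sets, applied objectwise. Part (b) follows from the Yoneda lemma, since colimits in $\cP$ are universal and pullbacks of sets are homotopy pullbacks. \QED

In particular, $LX$ is the homotopy colimit of the free algebras $F$ over $\el(X)$.

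\section{Prealgebras and first rows}

In this section we determine when the first row of a Segal algebra carries its homotopy type. The argument is that of \cite{JT}, in the abstract form found in \cite{Ci} and \cite{Ar}. We give it in full, because prealgebras need not form a presheaf category and need not be cofibrant.

\begin{definition}
A {\it prealgebra} is a presheaf $X$ such that $X(F_0)$ is a point.
\end{definition}

The full subcategory $\PA$ of prealgebras is the orthogonality class of $\emptyset\to O$. Hence it is locally presentable, with initial object $O$. It is closed under limits and connected colimits of presheaves, and it contains the nerve of every algebra. We call a map in $\PA$ a {\it trivial fibration} if it has the right lifting property with respect to every monomorphism of $\PA$.

\begin{lemma}\label{monos}
The monomorphisms of $\PA$ form the saturated class generated by a set.
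\end{lemma}

\Proof They form a saturated class, since pushouts and transfinite composites are computed in presheaves. Consider the inclusions of prealgebras $K\subseteq Q$ in which $Q$ is a quotient of some $NF$. Up to isomorphism they form a set. If $X\subseteq Y$ are prealgebras and $Q\subseteq Y$ is the image of a map $NF\to Y$, then $X\cap Q$ is a prealgebra and $X\subseteq X\cup Q$ is a cobase change of $X\cap Q\subseteq Q$. The result follows by well-ordering the elements of $Y$. \QED

An object of $O/\SP$ is a simplicial presheaf $Z$ with a vertex $z\in Z(F_0)$. Let $Z^z(F)$ be the fiber at $z$ of the map $Z(F)\to Z(F_0)$ induced by $F_0\to F$. This defines a simplicial subpresheaf $Z^z\subseteq Z$ whose rows $Z^z_m$ are prealgebras. We call $i^*Z=Z^z_0$ the {\it first row} of $Z$. The functor $i^*$ is right adjoint to the inclusion
$$p^*:\PA\to O/\SP .$$

\begin{theorem}\label{criterion}
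The following conditions on $T$ are equivalent:
\begin{itemize}
\item[(i)] the map $i^*Z\to Z$ is an algebraic equivalence for every Segal algebra $Z$ under $O$;
\item[(ii)] every trivial fibration of prealgebras is an algebraic equivalence;
\item[(iii)] $\PA$ has a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the algebraic equivalences.
\end{itemize}
When they hold, this model structure is left proper and combinatorial, and $(p^*,i^*)$ is a Quillen equivalence.
\end{theorem}

We then say that $T$ has the {\it first row property}. The proof uses the following notion.

\begin{definition}
Let $Y\to NF$ be a map of prealgebras, with $F\in\FF$. A {\it separating homotopy} for it is a monomorphism of prealgebras over $NF$,
$$(j_0,j_1):Y\sqcup_OY\to C,$$
such that $Lj_0$ and $Lj_1$ are homotopic.
\end{definition}

The map $O\to Y$ is monic here, since $O\to NF$ is.

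\begin{lemma}\label{separating}
If every map of prealgebras $Y\to NF$ with $F\in\FF$ has a separating homotopy, then every trivial fibration is an algebraic equivalence.
\end{lemma}

\Proof Let $q:Y\to X$ be a trivial fibration. Its base changes along the maps $NF\to X$ are trivial fibrations. By \ref{hocolim}(b) we may therefore suppose that $X=NF$. Then $q$ has a section $s$, since $O\to NF$ is monic. The map $(1_Y,sq):Y\sqcup_OY\to Y$ lies over $NF$. Hence it extends along a separating homotopy to a map $h:C\to Y$. We have $hj_0=1_Y$ and $hj_1=sq$, so that $L(s)L(q)$ is homotopic to the identity. Thus $L(q)$ is invertible, since $qs=1$. \QED

\noindent{\bf Proof of Theorem \ref{criterion}}: (ii)$\Rightarrow$(i). Let $(Z,z)$ be a Segal algebra under $O$. The map $Z(F)\to Z(F_0)$ is a Kan fibration, since $O\to NF$ is monic, and its codomain is contractible. Hence $Z^z\subseteq Z$ is an objectwise weak equivalence.

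Let us show that the map $Z^z_m\to Z^z_0$ given by the vertex $0$ is a trivial fibration. A lifting problem against a monomorphism of prealgebras $K\subseteq K'$ defines a map
$$(K\times\Delta[m])\cup(K'\times\{0\})\to Z.$$
It extends to $K'\times\Delta[m]$, since $Z$ is injectively fibrant. The extension takes its values in $Z^z$, since $K(F_0)=K'(F_0)$. This solves the lifting problem.

By (ii) and three-for-two, the degeneracy $Z^z_0\to Z^z_m$ is an algebraic equivalence for every $m$. Hence so is $Z^z_0\to Z^z$, by \ref{hocolim}(c).

(i)$\Rightarrow$(ii). We use Lemma \ref{separating}. Given $Y\to NF$, put
$$Y'=(Y\times\Delta[1])\sqcup_{O\times\Delta[1]}O.$$
Factor $Y'\to NF$ in $\SP$ as an acyclic cofibration $Y'\to Z$ followed by a fibration. The object $NF$ is discrete and satisfies the Segal condition, so it is fibrant. Hence $Z$ is a Segal algebra. The two ends of $Y'$ give a monomorphism $Y\sqcup_OY\to i^*Z$ over $NF$. They are homotopic as maps into $Z$, and $L(i^*Z)\to LZ$ is invertible by (i). We thus have a separating homotopy.

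The implication (iii)$\Rightarrow$(ii) is clear. For (ii)$\Rightarrow$(iii), we apply Theorem \ref{smith} to the functor $\PA\to\SP$, using Lemma \ref{monos}. This functor preserves monomorphisms, pushouts and transfinite composites. Hence the monic algebraic equivalences of $\PA$ are closed under the last two operations, and left properness is inherited from $\SP$.

Finally, $p^*$ preserves cofibrations, and it preserves and reflects weak equivalences. If $Z$ is fibrant, then by (i) a map $X\to i^*Z$ is a weak equivalence iff its transpose $p^*X\to Z$ is. Thus $(p^*,i^*)$ is a Quillen equivalence. \QED

\section{The Cantor cylinder}

In this section we construct a functorial cylinder on prealgebras. We show that it is a separating homotopy when the theory satisfies a descent condition on the Cantor set.

\medskip

Let $\fc=\{0,1\}^{\mathbb N}$ be the Cantor set. Let $\cU$ be the poset of clopen subsets $U\neq\fc$, including the empty set. For a set $E$, let $E^\fc$ be the set of locally constant functions $\fc\to E$. If $F\in\FF$ and $U$ is clopen, we denote by
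$$F^{(U)}\subseteq F^\fc$$
the subalgebra of functions whose values outside $U$ lie in $F_0$.

\begin{definition}
The theory $T$ satisfies {\it Cantor descent} if, for every $F\in\FF$, the map
$$\colim_{U\in\cU}F^{(U)}\to F^\fc$$
is invertible, the colimit being taken in $\cA$.
\end{definition}

\begin{theorem}\label{cantor}
A theory which satisfies Cantor descent has the first row property.
\end{theorem}

The proof is given after Lemma \ref{cylrep}. Let $Y$ be a prealgebra such that $O\to Y$ is monic. We define prealgebras $SY\subseteq Y^\fc$ by putting $Y^\fc(F)=Y(F)^\fc$ and
$$SY(F)=\{f\in Y(F)^\fc : f(c)\in O(F)\text{ for some }c\in\fc\}.$$
Fix a point $c_0\in\fc$. Evaluation at $c_0$ is a map $Y^\fc\to Y$, and we use its restriction to $SY$ to form the pushout
$$IY=Y\sqcup_{SY}Y^\fc .$$
Let $j_0:Y\to IY$ be the inclusion of the first summand. Let $j_1:Y\to Y^\fc\to IY$ be given by the constant functions. Let $r:IY\to Y$ be induced by the identity and by evaluation at $c_0$. These maps are natural in $Y$, and $rj_0=rj_1=1_Y$.

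\begin{lemma}\label{cylmono}
The map $(j_0,j_1):Y\sqcup_OY\to IY$ is monic.
\end{lemma}

\Proof The set $IY(F)$ is the disjoint union of $Y(F)$ and of the complement of $SY(F)$ in $Y(F)^\fc$. The constant function with value $y$ belongs to $SY(F)$ iff $y\in O(F)$, and in this case $j_1(y)=j_0(y)$. The other constant functions are distinct elements of the complement. \QED

\begin{lemma}\label{cylrep}
If $T$ satisfies Cantor descent, then $r:I(NF)\to NF$ is an algebraic equivalence for every $F\in\FF$.
\end{lemma}

\Proof We have $(NF)^\fc=N(F^\fc)$, whose elements at $F_n$ are the locally constant functions $f:\fc\to F^n$. Call the clopen set $\{c:f(c)\notin F_0^n\}$ the {\it support} of $f$. Then $f$ belongs to $S(NF)$ iff its support is in $\cU$, and it belongs to $N(F^{(U)})$ iff its support is contained in $U$.

For $f\in S(NF)(F_n)$, the poset of those $U\in\cU$ which contain the support of $f$ has a least element. Its nerve is the fiber at $f$ of the map
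$$\colim_{U\in\cU}N(F^{(U)})\to S(NF),$$
where the colimit is taken in $\cP$. Hence this map is invertible. By applying $L$, we see that Cantor descent says exactly that $S(NF)\subseteq(NF)^\fc$ is an algebraic equivalence. Then so is $j_0$ by \ref{hocolim}(a), hence also $r$. \QED

\noindent{\bf Proof of Theorem \ref{cantor}}: Let $Y\to NF$ be a map of prealgebras. We regard $IY$ as an object over $NF$ by means of $r$. By \ref{criterion}, \ref{separating} and \ref{cylmono}, it suffices to show that the maps $Lj_0,Lj_1:LY\to LIY$ are homotopic.

Consider first the functors $LN$ and $LIN$ from $\FF$ to $\cA$. The natural transformation $Lr:LIN\to LN$ is invertible by \ref{cylrep}, and both $Lj_0$ and $Lj_1$ are sections of it. Hence they are homotopic as natural transformations $LN\to LIN$.

Now $LY$ is the colimit of the objects $LNF'$ over the elements $y:NF'\to Y$. By naturality, the map $Lj_\epsilon:LY\to LIY$ corresponds to the cocone
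$$LNF'\xrightarrow{\ Lj_\epsilon\ }LINF'\xrightarrow{\ LIy\ }LIY .$$
These two cocones are homotopic by the preceding paragraph. \QED

Cantor descent can be studied with finite cubes. If $K$ is a finite set and $J\subseteq K$, let $F^{(J)}\subseteq F^K$ be the algebra of functions whose values outside $J$ lie in $F_0$. Put $K_m=\{0,1\}^m$.

\begin{lemma}\label{cubes}
Let $\Phi$ be a functor from algebras to a cocomplete $\infty$-category which preserves filtered colimits. Then the map
$$c(\Phi):\colim_{U\in\cU}\Phi(F^{(U)})\to\Phi(F^\fc)$$
is a sequential colimit of the maps
$$c_m(\Phi):\colim_{J\subsetneq K_m}\Phi(F^{(J)})\to\Phi(F^{K_m}),\qquad m\geq0 .$$
\end{lemma}

\Proof The projections $\pi_m:\fc\to K_m$ exhibit $F^\fc$ as the increasing union of the algebras $F^{K_m}$. For $U$ clopen, put
$$J_m(U)=\{a\in K_m:\pi_m^{-1}(a)\subseteq U\}.$$
Then $F^{(U)}\cap F^{K_m}=F^{(J_m(U))}$. Hence $c(\Phi)$ is the colimit over $m$ of the maps
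$$\colim_{U\in\cU}\Phi(F^{(J_m(U))})\to\Phi(F^{K_m}).$$
The map $J_m$ from $\cU$ to the poset of proper subsets of $K_m$ is right adjoint to $\pi_m^{-1}$. It is therefore cofinal, and the displayed map is $c_m(\Phi)$. \QED

\section{The equivalence for polynomial theories}

In this section we prove the main theorem for abelian groups with polynomial operations. We then describe the model structure for commutative rings without using simplicial algebras.

\medskip

A map of abelian groups $\varphi:A\to A'$, not necessarily additive, has {\it degree} $\leq d$ if
$$\sum_{S\subseteq\{0,\dots,d\}}(-1)^{|S|}\,\varphi\Big(a+\sum_{i\in S}h_i\Big)=0$$
for all $a,h_0,\dots,h_d\in A$. A functor between additive categories has degree $\leq d$ if its effect on each group of morphisms has degree $\leq d$. For additive $\infty$-categories we apply this definition to the homotopy categories.

\begin{definition}
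A theory is {\it polynomial} if it has operations $+,-,0$ which make every algebra an abelian group, and if for every operation $t$ there is an integer $d$ such that $t:A^n\to A$ has degree $\leq d$ in every algebra $A$. We then say that $t$ has degree $\leq d$.
\end{definition}

By Lemma \ref{composite}, it is enough to check this on a generating set of operations. An $n$-ary operation which is additive in each variable has degree $\leq n$. Hence every variety of linear algebras is polynomial, with or without unit, whatever its identities. The usual formulas for $(x+h)^{[p]}$, $\lambda^n(x+h)$ and $\delta(x+h)$ show that restricted Lie algebras, $\lambda$-rings and $\delta$-rings are also polynomial.

\begin{theorem}\label{main}
If $T$ is polynomial, then $\PA$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the algebraic equivalences. The pair
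$$p^*:\PA\leftrightarrow O/\SP:i^*$$
is a Quillen equivalence. In particular, $\PA$ is connected to the model category of simplicial $T$-algebras by a chain of Quillen equivalences.
\end{theorem}

The proof depends on two lemmas. Let $\cD$ be the $\infty$-category of simplicial abelian groups. It is closed under colimits in the derived $\infty$-category of $\ZZ$. The forgetful functor $G:\cA\to\cD$ is conservative and preserves sifted colimits. Its left adjoint $P$ takes $\ZZ^r$ to $F_r$. We put $M=GP$.

\begin{lemma}\label{filtration}
The functor $M$ is the colimit of a sequence of functors $M_d:\cD\to\cD$, for $d\geq1$, where $M_d$ preserves sifted colimits and has degree $\leq d$.
\end{lemma}

\Proof For a free abelian group $V$, let $F(V)$ be the algebra freely generated by the abelian group $V$. Let $\Phi_d(V)\subseteq F(V)$ be the subgroup generated by the elements $t(v_1,\dots,v_n)$, where $v_i\in V$ and $t$ is an operation of degree $\leq d$. Each $\Phi_d$ is a subfunctor which preserves filtered colimits, and the union of the $\Phi_d(V)$ is $F(V)$.

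If $g,f_0,\dots,f_d:V\to V'$ are homomorphisms, then the homomorphism
$$\sum_S(-1)^{|S|}\,\Phi_d\Big(g+\sum_{i\in S}f_i\Big)$$
takes a generator $t(v)$, where $v=(v_1,\dots,v_n)$, to
$$\sum_S(-1)^{|S|}\,t\Big(gv+\sum_{i\in S}f_iv\Big)=0 .$$
Thus $\Phi_d$ has degree $\leq d$.

Let $M_d$ be the extension of $\Phi_d$ by sifted colimits. It is the derived functor of Dold and Puppe \cite{DP}, computed by applying $\Phi_d$ levelwise to a levelwise free simplicial abelian group. Every morphism of the homotopy category between two such objects is represented by a simplicial homomorphism, and the identity above holds levelwise. Hence $M_d$ has degree $\leq d$.

The functors $M$ and $\colim_dM_d$ preserve sifted colimits, and they agree on finitely generated free abelian groups. They are therefore equivalent. \QED

\begin{lemma}\label{splitcube}
Let $K$ be a finite set, and let $\Psi:\cD\to\cD$ be a functor of degree $<|K|$. For any abelian groups $V_\emptyset$ and $V_j$, $j\in K$, the cube
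$$J\mapsto\Psi\Big(V_\emptyset\oplus\bigoplus_{j\in J}V_j\Big),\qquad J\subseteq K,$$
is a colimit diagram.
\end{lemma}

\Proof We show that its total cofiber in the derived category is zero. Let $V$ be the sum of all the given groups. Let $\rho_j$ be the projector of $V$ onto $V_j$, and put $e_j=1-\rho_j$.

The edges of the cube in direction $j$ have retractions which are natural in the other directions. By taking cofibers in one direction at a time, we find that the homology of the total cofiber is the quotient of $H_*\Psi(V)$ by the sum of the images of the commuting idempotents $\Psi(e_j)$. But
$$\prod_{j\in K}\big(1-\Psi(e_j)\big)=\sum_{S\subseteq K}(-1)^{|S|}\,\Psi\Big(1-\sum_{j\in S}\rho_j\Big)=0,$$
since $\Psi$ has degree $<|K|$. Hence this quotient is zero. \QED

\noindent{\bf Proof of Theorem \ref{main}}: By \ref{badzioch}, \ref{criterion} and \ref{cantor}, it suffices to prove Cantor descent. Fix $F\in\FF$, and let $V$ be the kernel of a retraction $F\to F_0$. For every finite set $K$, the cube of abelian groups underlying $J\mapsto F^{(J)}$ is
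$$J\mapsto F_0^K\oplus\bigoplus_{j\in J}V .$$

The $n$-fold composite $M_d^n$ has degree $\leq d^n$ by Lemma \ref{composite}. Hence, in the notation of \ref{cubes}, the map $c_m(M_d^nG)$ is invertible for $2^m>d^n$ by Lemma \ref{splitcube}. It follows by \ref{cubes} that $c(M_d^nG)$ is invertible.

We have $M^n=\colim_dM_d^n$, since each $M_d$ preserves filtered colimits. Thus $c(M^nG)$ is invertible for every $n\geq0$. So is $c(PM^nG)$, since $P$ preserves colimits.

By Proposition \ref{bar}, the identity functor of $\cA$ is the geometric realisation of a simplicial functor with terms $PM^nG$. Since colimits commute with colimits, the map
$$\colim_{U\in\cU}F^{(U)}\to F^\fc$$
is invertible in $\cA$. \QED

Let now $T$ be the theory of commutative algebras over a commutative ring $k$. A prealgebra is a covariant functor from the affine spaces ${\mathbb A}^n_k$ and polynomial maps to sets, which takes ${\mathbb A}^0_k$ to a point.

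\begin{corollary}
The localisation of the category of these functors at the algebraic equivalences is the opposite of the $\infty$-category of derived affine schemes over $k$.
\end{corollary}

The weak equivalences have a classical description in this case. Let $R(X)$ be the colimit, in ordinary $k$-algebras, of the polynomial algebras $F$ over $\el(X)$. Let
$$D_n(X)=H_n\big(\el(X);\ \Omega_{F/k}\otimes_FR(X)\big)$$
be the homology of the category $\el(X)$ with coefficients in the K\"ahler differentials.

\begin{proposition}
A map of prealgebras $X\to Y$ is an algebraic equivalence iff it induces isomorphisms $R(X)\simeq R(Y)$ and $D_n(X)\simeq D_n(Y)$ for all $n\geq0$.
\end{proposition}

\Proof We have $R(X)=\pi_0LX$, since $\pi_0$ is a left adjoint. For a fixed ring $R$, the cotangent complex functor $B\mapsto{\mathbb L}_{B/k}\otimes_BR$ preserves colimits of simplicial algebras over $R$, and it takes $F$ to $\Omega_{F/k}\otimes_FR$. Hence
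$$D_n(X)=\pi_n\big({\mathbb L}_{LX/k}\otimes_{LX}R(X)\big).$$
This proves the necessity. Conversely, the hypothesis implies that ${\mathbb L}_{LY/LX}\otimes_{LY}R(Y)=0$. Thus ${\mathbb L}_{LY/LX}=0$, since this module is connective. A map of simplicial commutative rings is an equivalence if it is an isomorphism on $\pi_0$ and its relative cotangent complex vanishes \cite[25.3.6]{SAG}. \QED

\section{The equivalence for groups and $C^\infty$-rings}

In this section we prove Cantor descent for two theories which are not polynomial. The conclusions of Theorem \ref{main} then hold for them, by \ref{criterion} and \ref{cantor}.

\begin{theorem}
The theory of groups satisfies Cantor descent. Hence the presheaves of sets on finitely generated free groups which take the trivial group to a point form a model category for pointed connected spaces.
\end{theorem}

\Proof The classifying space functor $B$ identifies $\cA$ with the $\infty$-category of pointed connected spaces \cite{Ka}. Colimits of weakly contractible shape in the latter are computed in spaces. The poset $\cU$ has a least element, so it suffices to show that $c(B)$ is invertible.

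We may take $BF$ to be a wedge of circles with a single vertex. Then $J\mapsto B(F^{(J)})=(BF)^J$ is a diagram of subcomplexes of $(BF)^K$, compatible with intersections. Its homotopy colimit over the proper subsets of $K$ is the union of these subcomplexes, which is the $(|K|-1)$-skeleton. Thus $c_m(B)$ is $(2^m-1)$-connected, and $c(B)$ is invertible by \ref{cubes}. \QED

For the theory of $C^\infty$-rings we have $F_n=C^\infty({\mathbb R}^n)$. We use the theorem of Carchedi and Steffens \cite{CS} that the functor $C^\infty$ takes a transverse pullback of manifolds to a pushout in $\cA$. The components of a manifold may have different dimensions.

\begin{theorem}
The theory of $C^\infty$-rings satisfies Cantor descent. Hence the set-valued functors on the spaces ${\mathbb R}^n$ and smooth maps which take ${\mathbb R}^0$ to a point form a model category for simplicial $C^\infty$-rings.
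\end{theorem}

\Proof Let $F=F_n$. Then $F^{(J)}=C^\infty(E_J)$, where
$$E_J=(J\times{\mathbb R}^n)\sqcup(K\setminus J).$$
The inclusions $F^{(J)}\subseteq F^{(J')}$ are induced by the evident projections $E_{J'}\to E_J$, which are submersions. For distinct elements $a,b\notin J$ we have
$$E_{J\cup\{a,b\}}=E_{J\cup\{a\}}\times_{E_J}E_{J\cup\{b\}}.$$
Hence every two-dimensional face of the cube $J\mapsto F^{(J)}$ is a pushout in $\cA$. The cube is therefore a colimit diagram when $|K|\geq2$, and the result follows by \ref{cubes}. \QED

\section{Addendum}

An underlying abelian group is not enough for Theorem \ref{main}. Some hypothesis on the other operations is needed.

\begin{proposition}\label{counter}
Let $T$ be the theory of abelian groups equipped with a unary operation $f$ subject to no axiom. Then $T$ does not have the first row property.
\end{proposition}

\Proof Let $\Lambda:\cP\to\cD$ be the colimit-preserving functor which takes $NF$ to the abelian group underlying $F$. The functor of chains $X\mapsto\ZZ[X(F_1)]$ also preserves colimits, and it takes $NF$ to the free abelian group $\ZZ[F]$. The homomorphisms $\ZZ[F]\to F$ given by $[a]\mapsto f(a)$ extend to a natural transformation
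$$\theta:\ZZ[X(F_1)]\to\Lambda X .$$
By construction, $\theta$ factors through the endomorphism of $\ZZ[X(F_1)]$ induced by $f$. Let $EX$ be the cofiber of $\theta$.

As an abelian group, $F_n$ is free on its $n$ generators together with the elements $f(a)$, $a\in F_n$. Hence $E(NF_n)=\ZZ^n$, with basis the generators. The functor $E$ thus inverts the Segal maps. Since it preserves colimits, it inverts every algebraic equivalence.

The terminal prealgebra $1$ is the nerve of the zero algebra. This algebra is the colimit in $\cA$ of the objects of the sifted category $\FF$. Thus $\Lambda1=0$, since the forgetful functor to $\cD$ preserves sifted colimits. It follows that the boundary map $\partial:H_1E(1)\to\ZZ$ is injective.

Let $A=\ZZ$ with $f=0$. By \ref{monos}, we can factor $NA\to1$ as a monomorphism $NA\to X$ followed by a trivial fibration. The set $X(F_1)$ contains elements $x\neq x'$ with $f(x)=f(x')$. Then $[x]-[x']$ is killed by $\theta$, so that $[x]-[x']=\partial\xi$ for some non-zero $\xi\in H_1E(X)$. The image of $\xi$ in $H_1E(1)$ has boundary zero, hence it is zero. This shows that the trivial fibration $X\to1$ is not an algebraic equivalence. \QED

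\section{Appendix}

We record here three general facts used above. The first is a form of J.~Smith's recognition theorem; see \cite[1.7, 1.15, 1.18]{Be} and \cite[A.2.6]{HTT}.

\begin{theorem}\label{smith}
Let $\mathcal K$ be a locally presentable category, and let $\mathcal C$ be the saturated class generated by a set of maps. Let $\mathcal W$ be the inverse image of the weak equivalences of a combinatorial model category under a functor which preserves filtered colimits. Suppose that
\begin{itemize}
\item every map with the right lifting property with respect to $\mathcal C$ is in $\mathcal W$;
\item $\mathcal C\cap\mathcal W$ is closed under cobase change and transfinite composition.
\end{itemize}
Then $\mathcal K$ has a combinatorial model structure with cofibrations $\mathcal C$ and weak equivalences $\mathcal W$.
\end{theorem}

\begin{proposition}[{\cite[4.7.2, 4.7.3]{HA}}]\label{bar}
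Let $P:\cD\leftrightarrow\cA:G$ be an adjunction between cocomplete $\infty$-categories. If $G$ is conservative and preserves geometric realisations, then the identity functor of $\cA$ is the geometric realisation of the bar resolution $[n]\mapsto P(GP)^nG$.
\end{proposition}

The last fact is classical.

\begin{lemma}\label{composite}
If $\varphi:A\to A'$ has degree $\leq d$ and $\psi:A'\to A''$ has degree $\leq e$, then $\psi\varphi$ has degree $\leq de$.
\end{lemma}

\Proof Fix $a,h_0,\dots,h_{de}\in A$. By Newton's formula,
$$\varphi\Big(a+\sum_{i\in S}h_i\Big)=\varphi(a)+\sum_{R\subseteq S,\ 1\leq|R|\leq d}\varphi_R,$$
where the iterated difference $\varphi_R$ does not depend on $S$. Apply the same formula to $\psi$ at the point $\varphi(a)$, with the increments $\varphi_R$. It expresses $\psi\varphi(a+\sum_{i\in S}h_i)$ as a sum of terms $\psi_{\mathcal R}$, independent of $S$. Here $\mathcal R$ runs over the families of at most $e$ non-empty subsets of $S$, each with at most $d$ elements.

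The union of such a family has at most $de$ elements, so it is a proper subset of $\{0,\dots,de\}$. The sum of the signs $(-1)^{|S|}$ over the sets $S$ containing it is therefore zero. Hence every term cancels in the alternating sum. \QED

\section{Epilogue}

Presheaves of sets were proposed as models of homotopy types in Grothendieck's theory of test categories, which was developed by Cisinski \cite{Ci}. The categories $\FF$ are not test categories: they have an initial object, so that every connected presheaf is weakly contractible in Grothendieck's sense. Their presheaves model algebras rather than spaces, and the role of the simplicial degree is taken by the arity.

Several questions remain open. We do not know whether every variety of groups has the first row property, or whether Cantor descent is necessary for it in the presence of a group operation. We also have no condition on the identities of a theory which separates the examples of Sections 4 and 5 from that of Proposition \ref{counter}. Finally, a description of the fibrant prealgebras by explicit filling conditions would give a definition of a derived ring comparable to the definition of a quasi-category.

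\end{document}
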